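\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nrank}{nrank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Density, separation, and eigenvectors of the random eigenvalues\\
of singular polynomial and nonlinear eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
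A rank-completing perturbation makes a singular matrix polynomial regular at the price of additional, so-called random eigenvalues. For polynomials with semisimple eigenvalues, Hochstenbach, Mehl, and Plestenjak proved that these are generically simple, distinct from all other eigenvalues, and recognizable from their eigenvectors. We prove a quantitative version of this theorem for arbitrary Jordan structure. The classification of the eigenvalues extends to all singular holomorphic matrix functions, and the density of the random eigenvalues is given by an exact formula. For polynomials, the probability that two random eigenvalues of the same type are within distance $\eps$ is at most $C\eps^4$ times the integral of the cubed density. The constant $C$ is absolute, and the bound is attained up to an absolute factor. We obtain a similarly sharp bound for the distance to all other eigenvalues. Finally, we show how the eigenvectors of the random eigenvalues yield every minimal index.
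\end{abstract}

\section{Introduction}\label{sec:intro}
Let $P(\lambda)$ be an $n\times n$ matrix function that is holomorphic on a domain $\mathcal D\subseteq\CC$. The main example is a matrix polynomial
\[
P(\lambda)=A_0+\lambda A_1+\cdots+\lambda^dA_d
\]
of degree $d\ge1$. We assume that $P$ is \emph{singular}, with \emph{normal rank}
\[
\nrank(P):=\max_{\zeta\in\mathcal D}\rank P(\zeta)=n-k,\qquad 1\le k<n.
\]
Its \emph{eigenvalues} are the points at which the rank is smaller than $n-k$.

Hochstenbach, Mehl, and Plestenjak compute such eigenvalues from the \emph{rank-completing perturbation}
\begin{equation}\label{eq:pert}
\widetilde P(\lambda)=P(\lambda)+\tau\,U\,Q(\lambda)\,V^*,
\end{equation}
where $U,V\in\CC^{n\times k}$ are random, $\tau\ne0$, and $Q$ is $k\times k$ and \emph{regular}, i.e., $\det Q\not\equiv0$. They developed this method and its variants for pencils in \cite{HMP1,HMP2,HMP3} and for matrix polynomials in \cite{HMP}. The main result \cite[Thm.~3.2]{HMP} concerns polynomials whose eigenvalues are semisimple. For generic $U$ and $V$, it divides the spectrum of $\widetilde P$ into the \emph{true} eigenvalues of $P$, the \emph{prescribed} eigenvalues of $Q$, and $M$ \emph{right} and $N$ \emph{left random} eigenvalues, where $M$ and $N$ are the sums of the right and left minimal indices. The random eigenvalues are simple, and the four groups can be told apart by testing whether $V^*x$ and $U^*y$ vanish for the eigenvectors $x$ and $y$.

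That theorem does not say where the random eigenvalues lie, or how close they come to each other and to the true eigenvalues. This matters because the test uses eigenvectors, which become sensitive when eigenvalues nearly collide. Moreover, of the singular structure of $P$ it retains only the two numbers $M$ and $N$. In this paper we strengthen the theorem as follows.
\begin{enumerate}
\item[1)] The classification holds for every singular holomorphic $P$, and all partial multiplicities are preserved. The right random eigenvalues have the density
\[
\rho_R=\tfrac1\pi\,\|P^\dagger P'(I-P^\dagger P)\|_F^2,
\]
where $P^\dagger$ is the pointwise Moore--Penrose inverse (Theorem~\ref{thm:main}).
\item[2)] Let $P$ be a polynomial, and let $\varrho_R$ and $\varrho_L$ be the right and left densities with respect to the normalized area $\sigma$ on the Riemann sphere. Then
\begin{align*}
\PP(\text{two right random eigenvalues are $\eps$-close})&\le C\eps^4\int\varrho_R^3\,d\sigma,\\
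\PP(\text{a random eigenvalue is $\eps$-close to any other eigenvalue})&\le C\,nd\,\eps^2\max(\varrho_R+\varrho_L)
\end{align*}
(Theorem~\ref{thm:sep}). The constant $C$ does not depend on $P$, $n$, $k$, or $d$, and both bounds are attained up to an absolute factor.
\item[3)] The vectors $U^*y$ and $V^*x$ of the random eigenvalues, which so far have only been tested for being nonzero, determine the individual minimal indices (Theorem~\ref{thm:ind}).
\end{enumerate}
The first inequality in 2) is the quantitative form of the simplicity of the random eigenvalues, and its proof takes most of the work.

The closest probabilistic analysis of \eqref{eq:pert} is that of Kressner and Plestenjak \cite{KP}, which treats the condition numbers of the \emph{true} eigenvalues of pencils; see also the survey \cite{EKN}. For pencils, the classification without semisimplicity is in \cite{HMP1}, and \cite[Rem.~3.4]{HMP} reports numerical evidence for polynomials. Random constant multipliers are also a standard tool for computing Smith forms \cite{KKS}.

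The random eigenvalues turn out to be the zeros of the determinant of a Gaussian matrix function, a class of point processes introduced by Krishnapur \cite{Kthesis,K}. Our computation of their mean and variance follows the usual argument for Gaussian zeros \cite{EK,Sodin,Kthesis}. For scalar Gaussian analytic functions, which correspond to $k=1$, Nazarov and Sodin \cite{NS} proved repulsion under a nondegeneracy hypothesis, with constants that depend on the function. Feng and Yao \cite{FY} study the smallest distances between zeros in scalar models, including Gaussian sections of high powers of a line bundle. Our bound allows every $k$, needs no nondegeneracy, and is uniform. Result 3) builds on the classical connection between column degrees and controllability indices \cite{Forney,Kailath}. Storjohann and Villard \cite{SV} compute polynomial nullspaces by a related combination of randomization and matrix fraction reconstruction.

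Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:main} contains the three theorems. Section~\ref{sec:method} states the resulting method. The examples in Section~\ref{sec:ex} establish sharpness, and Section~\ref{sec:concl} concludes. The repulsion estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
We write $dA$ for the area element of $\CC$, $\Delta$ for the Laplacian, and $\DD(z,t)$ for the closed disc with center $z$ and radius $t$. For the following result see, e.g., \cite[Secs.~2 and 4]{Nof}.

\begin{theorem}[Smith form]\label{thm:smith}
A holomorphic, possibly rectangular, matrix function $P$ of normal rank $r$ on $\mathcal D$ can be written as
\begin{equation}\label{eq:smith}
P=E\begin{bmatrix}D&0\\0&0\end{bmatrix}F,\qquad D=\diag(d_1,\dots,d_r),
\end{equation}
where $E$ and $F$ are holomorphic and invertible at every point of $\mathcal D$, the $d_j\not\equiv0$ are holomorphic, and $d_j$ divides $d_{j+1}$.
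\end{theorem}

The eigenvalues of $P$ are the zeros of $\det D$, so there are at most countably many. The \emph{partial multiplicities} at $\lambda_0$ are the positive orders of vanishing of the $d_j$ at $\lambda_0$. They do not change if $P$ is multiplied by functions that are holomorphic and invertible near $\lambda_0$.

\begin{definition}
A \emph{frame} is a holomorphic $n\times k$ matrix function $S$ that has rank $k$ at every point. Its \emph{density} is
\[
\rho_S=\frac1{4\pi}\,\Delta\log\det(S^*S).
\]
A frame is a \emph{right frame} of $P$ if $PS\equiv0$, and a \emph{left frame} of $P$ if $P^TS\equiv0$.
\end{definition}

The last $k$ columns of $F^{-1}$ form a right frame, and those of $E^{-T}$ form a left frame. Two right frames differ by an invertible holomorphic right factor, since the first $n-k$ rows of $FS$ vanish for each of them. Such a factor changes neither $\rho_S$ nor the zeros of $\det(V^*S)$. With $\Gamma=S^*S$ we have
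\[
\bar\partial\partial\log\det\Gamma=\tr\big(\Gamma^{-1}S'^*S'\big)-\tr\big(\Gamma^{-1}S'^*S\,\Gamma^{-1}S^*S'\big),
\]
and $\Delta=4\bar\partial\partial$ gives
\begin{equation}\label{eq:rho}
\rho_S=\tfrac1\pi\,\|(I-SS^\dagger)\,S'S^\dagger\|_F^2 .
\end{equation}

For a matrix polynomial $P$ we use the following facts from \cite{Forney}. A right \emph{minimal basis} is a polynomial right frame $S$ on $\CC$ whose matrix $S_h$ of highest column-degree coefficients has rank $k$. Such a basis exists. Its column degrees $m_1,\dots,m_k$ depend only on $P$ and are the right \emph{minimal indices}. The polynomial null vectors of $P$ are the vectors $Sq$ with $q\in\CC[\lambda]^k$, and
\begin{equation}\label{eq:deg}
\deg(Sq)=\max_i\,(m_i+\deg q_i).
\end{equation}
Formula \eqref{eq:deg} only requires that $S_h$ has full column rank. The left minimal indices $\ell_1,\dots,\ell_k$ are the right minimal indices of $P^T$. We put $M=\sum m_i$ and $N=\sum\ell_i$.

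The eigenvalue $\infty$ of a polynomial is defined as the eigenvalue $0$ of its reversal $\lambda^dP(1/\lambda)$. We use the same $d$ for $P$, $Q$, and $\widetilde P$. If $S$ is a right minimal basis of $P$, then
\begin{equation}\label{eq:rev}
S^{\rm rev}(\lambda)=S(1/\lambda)\diag(\lambda^{m_1},\dots,\lambda^{m_k})
\end{equation}
is a right frame of the reversal, with $S^{\rm rev}(0)=S_h$. A set is \emph{generic} if it contains the complement of a proper algebraic set.

A matrix is \emph{Gaussian} if its entries are independent with density $\pi^{-1}e^{-|z|^2}$. We write $\gamma_j$ for a gamma variable of shape $j$. This is the law of the squared distance from a Gaussian vector to an independent subspace of codimension $j$. In particular, for a $k\times k$ Gaussian matrix $G$, the variable $|\det G|^2$ is distributed as a product $\gamma_1\cdots\gamma_k$ of independent factors.

We call $U$ and $V$ \emph{uniform} if they are independent, have rank $k$, and their ranges have the unitarily invariant distribution. Examples are Gaussian matrices and their orthonormal QR factors. The letters $C$ and $c$ denote positive absolute constants whose values may change.

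\section{Main results}\label{sec:main}
We begin with the zeros of $\det(V^*S)$ for an arbitrary frame.

\begin{lemma}\label{lem:zeros}
Let $S$ be an $n\times k$ frame on $\mathcal D$, let $V$ be Gaussian, and let $g=\det(V^*S)$.
\begin{enumerate}
\item[\rm 1)] Almost surely, the zeros of $g$ are simple and avoid any countable set given in advance.
\item[\rm 2)] The expected number of zeros in a Borel set $B\subseteq\mathcal D$ is $\int_B\rho_S\,dA$.
\item[\rm 3)] For every real $C^2$ function $\varphi$ with compact support in $\mathcal D$,
\begin{equation}\label{eq:var}
\Var\sum_{g(\alpha)=0}\varphi(\alpha)\le\frac{2+\log k}{16\pi^2}\Big(\int|\Delta\varphi|\,dA\Big)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) For fixed $\lambda$, the matrix $V^*S(S^*S)^{-1/2}$ is Gaussian, so $g(\lambda)\ne0$ almost surely. For simplicity of the zeros, cover $\mathcal D$ by countably many discs whose threefold dilations lie in $\mathcal D$. Apply Theorem~\ref{thm:rep} to each of them after rescaling, and let $\eps\to0$.

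2), 3) For every $\lambda$, the variable $\xi(\lambda)=\log|g(\lambda)|-\frac12\log\det\big(S(\lambda)^*S(\lambda)\big)$ has the law of $\frac12\sum_{j=1}^k\log\gamma_j$. Hence $\EE\xi$ is constant and
\[
4\Var\xi=\sum_{j=1}^k\sum_{i\ge j}\frac1{i^2}=\sum_{i\ge1}\frac{\min(i,k)}{i^2}\le2+\log k .
\]
The counting measure of the zeros is the distribution $\frac1{2\pi}\Delta\log|g|$, and $\int\Delta\varphi\,dA=0$. Therefore
\[
\sum_{g(\alpha)=0}\varphi(\alpha)-\int\varphi\,\rho_S\,dA=\frac1{2\pi}\int(\xi-\EE\xi)\,\Delta\varphi\,dA .
\]
The right-hand side has mean zero for every $\varphi$, which proves 2). Minkowski's integral inequality gives 3).
\end{proof}

From now on $S_R$ and $S_L$ are a right and a left frame of $P$, chosen as minimal bases when $P$ is a polynomial, and
\[
g_R=\det(V^*S_R),\qquad g_L=\det(U^TS_L).
\]

\begin{theorem}\label{thm:main}
Let $P$ be an $n\times n$ holomorphic matrix function of normal rank $n-k$ on $\mathcal D$. Let $Q$ be a regular $k\times k$ holomorphic matrix function that has no eigenvalue in common with $P$. There is a set $\Omega\subseteq\CC^{n\times k}\times\CC^{k\times n}$, whose complement has measure zero, such that \eqref{eq:pert} is regular for all $(U,V^*)\in\Omega$ and all $\tau\ne0$. Its eigenvalues do not depend on $\tau$ and form the following four disjoint groups, where $x$ and $y$ are any corresponding right and left eigenvectors of $\widetilde P$.
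\begin{enumerate}
\item[\rm(a)] (True eigenvalues) The eigenvalues of $P$, with the same partial multiplicities as in $P$. Here $V^*x=0$ and $U^*y=0$.
\item[\rm(b)] (Right random eigenvalues) The zeros of $g_R$. They are simple, $V^*x=0$, and $U^*y\ne0$.
\item[\rm(c)] (Left random eigenvalues) The zeros of $g_L$. They are simple, $V^*x\ne0$, and $U^*y=0$.
\item[\rm(d)] (Prescribed eigenvalues) The eigenvalues of $Q$, with the same partial multiplicities as in $Q$. Here $V^*x\ne0$ and $U^*y\ne0$.
\end{enumerate}
If $U$ and $V$ are uniform, then $(U,V^*)\in\Omega$ almost surely, and the groups {\rm(b)} and {\rm(c)} are independent and satisfy \eqref{eq:var}. Their expected numbers of points in a Borel set $B$ are $\int_B\rho_R\,dA$ and $\int_B\rho_L\,dA$. The functions $\rho_R$ and $\rho_L$ are real analytic on $\mathcal D$, and away from the eigenvalues of $P$ they are given by
\begin{equation}\label{eq:dens}
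\rho_R=\tfrac1\pi\,\|P^\dagger P'(I-P^\dagger P)\|_F^2,\qquad
\rho_L=\tfrac1\pi\,\|(I-PP^\dagger)P'P^\dagger\|_F^2 .
\end{equation}
If $P$ and $Q$ are polynomials of degree at most $d$ with no common eigenvalue in $\CC\cup\{\infty\}$, then $\Omega$ can be chosen generic, the classification includes $\infty$, and {\rm(b)} and {\rm(c)} consist of exactly $M$ and $N$ finite points.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of eigenvalues of $P$ and $Q$. Let $\Omega$ consist of the pairs for which the zeros of $g_Rg_L$ are simple and lie outside $\Sigma$. For matrices of rank $k$, the zeros of $g_R$ and $g_L$ depend only on the ranges of $V$ and $U$, respectively. We may therefore take $U$ and $V$ to be independent Gaussian matrices in all probabilistic statements. Apply Lemma~\ref{lem:zeros} first to $S_R$, $V$, and $\Sigma$. Then, for fixed $V$, apply it to $S_L$, $\overline U$, and the union of $\Sigma$ with the zeros of $g_R$. This shows that $\Omega$ has probability one, so its complement has measure zero.

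Let $E_1$ and $F_1$ be the first $n-k$ columns of $E$ and rows of $F$ in \eqref{eq:smith}. Then
\begin{equation}\label{eq:fact}
\widetilde P=T_L\begin{bmatrix}D&0\\0&\tau Q\end{bmatrix}T_R,\qquad
T_L=[\,E_1\ \ U\,],\qquad T_R=\begin{bmatrix}F_1\\V^*\end{bmatrix}.
\end{equation}
For the frames taken from $F^{-1}$ and $E^{-T}$ we have
\[
T_RF^{-1}=\begin{bmatrix}I&0\\ *&V^*S_R\end{bmatrix},\qquad
E^{-1}T_L=\begin{bmatrix}I&*\\0&S_L^TU\end{bmatrix}.
\]
Thus $\det T_R$ and $\det T_L$ equal $g_R$ and $g_L$ up to factors without zeros. For $(U,V^*)\in\Omega$ it follows that $\widetilde P$ is regular, and that at each of its eigenvalues exactly one of $D$, $T_R$, $T_L$, and $Q$ is singular.

(a), (d) At a point of $\Sigma$, the factors $T_L$ and $T_R$ are invertible. Hence the partial multiplicities are those of $D$ or of $Q$, and $\widetilde Px=0$ is equivalent to
\[
DF_1x=0,\qquad QV^*x=0.
\]
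If $Q$ is invertible at this point, then $V^*x=0$. If $D$ is invertible, then $F_1x=0$, and $T_Rx\ne0$ forces $V^*x\ne0$. The statements about $y$ follow by transposition.

(b), (c) A zero of $g_R$ is a simple zero of $\det\widetilde P$. Only $T_R$ is singular there, so $T_Rx=0$ and in particular $V^*x=0$. Suppose that $U^*y=0$. Then $y^*E_1DF_1=0$, and hence $y^*E_1=0$ because $DF_1$ has full row rank. This gives $y^*T_L=0$, a contradiction. Part (c) follows by transposition.

The groups (b) and (c) are independent because $V$ and $U$ are. Lemma~\ref{lem:zeros} gives \eqref{eq:var} and the densities $\rho_R=\rho_{S_R}$ and $\rho_L=\rho_{S_L}$. Away from the eigenvalues of $P$ we have $S_RS_R^\dagger=I-P^\dagger P$. Since $PS_R'=-P'S_R$, we get
\[
(I-S_RS_R^\dagger)S_R'S_R^\dagger=P^\dagger PS_R'S_R^\dagger=-P^\dagger P'(I-P^\dagger P).
\]
Now \eqref{eq:rho} yields the first formula in \eqref{eq:dens}. The second is the first one for $P^T$.

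In the polynomial case $\deg g_R\le M$, and the coefficient of $\lambda^M$ is $\det(V^*S_h)$, which is almost surely nonzero. The same holds for $g_L$ and $N$. We add the conditions $\deg g_R=M$ and $\deg g_L=N$ to the definition of $\Omega$. Then $\Omega$ is described by the nonvanishing of the leading coefficient, the discriminant, and finitely many values of $g_Rg_L$. These are polynomials in the entries of $U$ and $V^*$. As $\Omega$ is nonempty, it is generic. By \eqref{eq:rev}, the point $0$ is not a random eigenvalue for the reversals, and the argument above applied to the reversals covers $\infty$.
\end{proof}

The same factorization shows that the projection and augmentation methods of \cite{HMP2,HMP} produce the same random eigenvalues. All our results on their location therefore apply to these methods too.

\begin{proposition}\label{prop:other}
Let $(U,V^*)\in\Omega$, and let $U_\perp$ and $V_\perp$ be bases of the orthogonal complements of the ranges of $U$ and $V$. Then $U_\perp^*PV_\perp$ is regular, and its eigenvalues and partial multiplicities are those in {\rm(a)--(c)}. If $Q_1$ and $Q_2$ are regular $k\times k$ functions whose eigenvalues differ from these, then
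\[
P_a=\begin{bmatrix}P&UQ_1\\Q_2V^*&0\end{bmatrix}
\]
is regular, and has the eigenvalues and partial multiplicities in {\rm(a)--(c)} together with those of $\diag(Q_1,Q_2)$.
\end{proposition}

\begin{proof}
The matrix $T_R[\,V_\perp\ V\,]$ is block triangular with diagonal blocks $F_1V_\perp$ and $V^*V$. So $\det(F_1V_\perp)$ is a nonzero constant multiple of $\det T_R$. The same relation holds between $\det(U_\perp^*E_1)$ and $\det T_L$. The claims now follow as before from
\[
U_\perp^*PV_\perp=(U_\perp^*E_1)\,D\,(F_1V_\perp),\qquad
P_a=\begin{bmatrix}T_L&0\\0&I\end{bmatrix}
\begin{bmatrix}D&0&0\\0&0&Q_1\\0&Q_2&0\end{bmatrix}
\begin{bmatrix}T_R&0\\0&I\end{bmatrix}.\qedhere
\]
\end{proof}

For the rest of this section, $P$ and $Q$ are polynomials as in the last part of Theorem~\ref{thm:main}. On the Riemann sphere we use the chordal distance and the normalized area,
\[
\chi(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}},\qquad d\sigma=\frac{dA}{\pi(1+|\lambda|^2)^2}.
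\]
A cap of radius $\eps\le1$ has measure $\eps^2$. The densities with respect to $\sigma$ are
\[
\varrho_R=\pi(1+|\lambda|^2)^2\rho_R,\qquad \varrho_L=\pi(1+|\lambda|^2)^2\rho_L.
\]
Reversal replaces them by $\varrho_R(1/\lambda)$ and $\varrho_L(1/\lambda)$, so they are continuous at $\infty$. Their integrals are $M$ and $N$. We put $\kappa=\max(\varrho_R+\varrho_L)$. We write $\mathrm{sep}$ for the smallest chordal distance from a random eigenvalue to another eigenvalue of $\widetilde P$, with $\mathrm{sep}=\infty$ if $M=N=0$.

\begin{theorem}\label{thm:sep}
Let $U$ and $V$ be uniform and let $0<\eps\le1$. With distances measured by $\chi$, the following bounds hold.
\begin{enumerate}
\item[\rm 1)] Two right random eigenvalues are within distance $\eps$ with probability at most
\[
C\eps^4\int\varrho_R^3\,d\sigma .
\]
The same holds for the left random eigenvalues and $\varrho_L$.
\item[\rm 2)] A right and a left random eigenvalue are within distance $\eps$ with probability at most $\eps^2\,\|\varrho_R\|_{L^2(\sigma)}\|\varrho_L\|_{L^2(\sigma)}$.
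\item[\rm 3)] A random eigenvalue is within distance $\eps$ of a given point with probability at most $\kappa\eps^2$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:sep}
\PP(\mathrm{sep}\le\eps)\le C\,nd\,\kappa\,\eps^2 .
\end{equation}
The constant $C$ is absolute.
\end{theorem}

\begin{proof}
1) We may assume that $M\ge2$. Then $\int\varrho_R^3\,d\sigma\ge M^3>1$, so we may also assume that $\eps\le1/10$. If $|\alpha|\le1$ and $\chi(\alpha,\alpha')\le\eps$, then $|\alpha-\alpha'|\le\sqrt2\,\eps\,(2+|\alpha-\alpha'|)$, and hence $|\alpha-\alpha'|\le4\eps$. By Theorem~\ref{thm:rep}, the function $g_R$ has two such zeros with probability at most
\[
C\eps^4\Big(1+\int_{\DD(0,3)}\rho_R^3\,dA\Big)\le C\eps^4\int\varrho_R^3\,d\sigma .
\]
The case $|\alpha|\ge1$ is the same statement for the frame \eqref{eq:rev}.

2) By independence, the expected number of close pairs is
\begin{equation}\label{eq:pairs}
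\iint_{\chi(z,w)\le\eps}\varrho_R(z)\,\varrho_L(w)\,d\sigma(z)\,d\sigma(w).
\end{equation}
The Cauchy--Schwarz inequality gives the bound.

3) The expected number of random eigenvalues in a cap of radius $\eps$ is at most $\kappa\eps^2$.

For \eqref{eq:sep} we may assume that $\kappa\eps^2\le1$. Then each bound in 1) and 2) is at most $C(M+N)\kappa\eps^2$. We apply 3) to the true and prescribed eigenvalues, of which there are at most $nd-M-N$, and add the bounds.
\end{proof}

\begin{remark}
The exponent $2$ in \eqref{eq:sep} is optimal for every $P$ with $MN>0$. The probability in 2) is at least \eqref{eq:pairs} divided by $MN$. As $\eps\to0$, the quantity \eqref{eq:pairs} is asymptotic to $\eps^2\int\varrho_R\varrho_L\,d\sigma$. This integral is positive because both densities are real analytic and not identically zero.
\end{remark}

The last theorem sharpens the relations $U^*y\ne0$ in (b) and $V^*x\ne0$ in (c).

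\begin{theorem}\label{thm:ind}
Let $(U,V^*)\in\Omega$, and let $\alpha_1,\dots,\alpha_M$ be the right random eigenvalues of $\widetilde P$, with left eigenvectors $y_1,\dots,y_M$. Let $\Lambda=\diag(\alpha_1,\dots,\alpha_M)$, let $Z$ be the $M\times k$ matrix with rows $z_i=y_i^*UQ(\alpha_i)$, and put $K_j=[\,Z\ \ \Lambda Z\ \cdots\ \Lambda^{j-1}Z\,]$, with $\rank K_0=0$.
\begin{enumerate}
\item[\rm 1)] For every $j\ge1$, the number of right minimal indices of $P$ that are at least $j$ equals $\rank K_j-\rank K_{j-1}$.
\item[\rm 2)] The map $p\mapsto\tau\widetilde P^{-1}UQ\,p$ is a degree-preserving $\CC[\lambda]$-linear bijection from
\[
\mathcal I=\{p\in\CC[\lambda]^k:\ z_i\,p(\alpha_i)=0\ \text{ for } i=1,\dots,M\}
\]
onto the polynomial right null vectors of $P$. In particular, it takes a basis of $\mathcal I$ of least total degree to a minimal basis.
\end{enumerate}
The left minimal indices are obtained in the same way from the left random eigenvalues $\beta_i$, their right eigenvectors $x_i$, and the rows $(Q(\beta_i)V^*x_i)^T$.
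\end{theorem}

\begin{proof}
Let $G=V^*S_R$. From $PS_R=0$ we get
\begin{equation}\label{eq:PS}
\widetilde PS_R=\tau\,UQ\,G .
\end{equation}
Evaluating at $\alpha_i$ and multiplying by $y_i^*$ gives $z_iG(\alpha_i)=0$. By Theorem~\ref{thm:main}, $z_i\ne0$. Since $\alpha_i$ is a simple zero of $\det G$, the matrix $G(\alpha_i)$ has rank $k-1$, so its range is the kernel of $z_i$.

It follows that $G\,\CC[\lambda]^k\subseteq\mathcal I$. Conversely, let $p\in\mathcal I$. Then $p(\alpha_i)$ lies in the range of $G(\alpha_i)$, so $\operatorname{adj}(G)\,p$ vanishes at every $\alpha_i$. Therefore $G^{-1}p=\operatorname{adj}(G)\,p/\det G$ is a polynomial. This proves that $\mathcal I=G\,\CC[\lambda]^k$.

By \eqref{eq:PS}, the map in 2) sends $Gq$ to $S_Rq$. Since $V^*S_h$ is invertible, formula \eqref{eq:deg} holds for $G$ as well as for $S_R$, with the same $m_i$. This proves 2).

The kernel of $K_j$ consists of the coefficient vectors of the elements of $\mathcal I$ of degree less than $j$. By \eqref{eq:deg}, its dimension is $\sum_i\max(j-m_i,0)$. As $K_j$ has $jk$ columns,
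\[
\rank K_j=\sum_{i=1}^k\min(j,m_i),
\]
and 1) follows. For the left indices, apply the result to $\widetilde P^T=P^T+\tau\overline V Q^TU^T$.
\end{proof}

\section{A method for the complete eigenstructure}\label{sec:method}
The following method extends \cite[Alg.~1]{HMP} by using the eigenvalues and eigenvectors that are discarded there. By Theorems~\ref{thm:main} and~\ref{thm:ind}, it is correct with probability one in exact arithmetic.

\medskip
\noindent\hrule\smallskip
\noindent{\bf Algorithm 1: Complete eigenstructure from one rank-completing perturbation.}
\smallskip\hrule\smallskip
\noindent{\bf Input:} An $n\times n$ matrix polynomial $P$ of degree $d$, $k=n-\nrank(P)$, and $\tau\ne0$.\\
{\bf Output:} The eigenvalues, partial multiplicities, and minimal indices of $P$.
\begin{enumerate}
\item[1:] Draw $U$, $V$, and the $d+1$ coefficients of $Q$ as independent Gaussian matrices.
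\item[2:] Solve the regular eigenvalue problem for \eqref{eq:pert}, with right and left eigenvectors $x$ and $y$.
\item[3:] Return the eigenvalues with $V^*x=0$ and $U^*y=0$, with their partial multiplicities in $\widetilde P$.
\item[4:] Form $\Lambda$ and $Z$ from the eigenvalues with $V^*x=0$ and $U^*y\ne0$. Compute $\rank K_j$ until it reaches $M$, and return the right minimal indices.
\item[5:] Obtain the left minimal indices likewise from the eigenvalues with $V^*x\ne0$ and $U^*y=0$.
\end{enumerate}
\hrule\medskip

The ranks in step 4 are the dimensions of the block Krylov spaces of a diagonal matrix, so the powers of $\Lambda$ need not be formed.

\section{Examples}\label{sec:ex}

\subsection{Sharpness of the separation bounds}
\begin{example}
Consider the $3k\times3k$ pencil
\[
P(\lambda)=\diag\left([\,\lambda I_k\ \ {-I_k}\,],\ \begin{bmatrix}\lambda I_k\\-I_k\end{bmatrix}\right)
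\]
of normal rank $2k$. Both $g_R$ and $g_L$ have the form $\det(G_1+\lambda G_2)$ with independent Gaussian matrices $G_1$ and $G_2$. By \cite[Thm.~3]{K}, their zeros form the spherical ensemble. With respect to $\sigma$, this ensemble has a joint density proportional to $\prod_{i<j}\chi(\alpha_i,\alpha_j)^2$, one-point intensity $k$, and two-point intensity $k^2\big(1-(1-\chi^2)^{k-1}\big)$. In particular, $\varrho_R=\varrho_L=k$.

Let $k\ge2$. The expected number of unordered pairs of right random eigenvalues within distance $\eps$ is
\[
\frac{k^2}2\int_0^{\eps^2}\big(1-(1-u)^{k-1}\big)\,du=\frac{k^2(k-1)}4\,\eps^4+O(\eps^6),\qquad\eps\to0.
\]
By the formula for the joint density, two different close pairs occur with probability $O(\eps^8)$. The probability in Theorem~\ref{thm:sep}, part 1), is therefore asymptotic to $\frac{k-1}{4k}\,\eps^4\int\varrho_R^3\,d\sigma$, and $\frac{k-1}{4k}\ge\frac18$.

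Now let $X$ be the number of pairs of a right and a left random eigenvalue within distance $\eps$, and put $a=\EE X=k^2\eps^2$. The two-point intensities are at most $k^2$, so
\[
\EE X^2\le a+2k^3\eps^4+a^2\le a+3a^2.
\]
Since $nd\kappa\eps^2=6a$, we get for all $k$ and all $\eps\le1$
\[
\PP(\mathrm{sep}\le\eps)\ge\frac{(\EE X)^2}{\EE X^2}\ge\frac a{1+3a}\ge\frac19\min(1,\,nd\kappa\eps^2).
\]
Thus part 1) and \eqref{eq:sep} are both attained up to an absolute factor.
\end{example}

\subsection{The eigenvectors are needed}
\begin{example}
The quadratic polynomials
\[
P_1=\begin{bmatrix}\lambda^2&-\lambda&0&0\\0&\lambda^2&-\lambda&0\\0&0&0&0\\0&0&0&0\end{bmatrix},\qquad
P_2=\begin{bmatrix}1&\lambda&\lambda^2&0\\0&0&0&\lambda^2\\0&0&0&0\\0&0&0&0\end{bmatrix}
\]
have $k=2$, $N=0$, and the single eigenvalue $0$, of algebraic multiplicity two. Right minimal bases are
\[
\{(1,\lambda,\lambda^2,0)^T,\ (0,0,0,1)^T\}\qquad\text{and}\qquad\{(\lambda,-1,0,0)^T,\ (0,\lambda,-1,0)^T\},
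\]
so the right minimal indices are $0,2$ and $1,1$.

The random eigenvalues are the points at which the plane spanned by the basis meets the plane $\ker V^*$ nontrivially. For each $\lambda$, the two bases span each other's annihilators with respect to the form $v^Tw$. Two planes in $\CC^4$ meet nontrivially exactly when their annihilators do, and the annihilator of a uniformly distributed plane is uniformly distributed. Hence the spectra of $\widetilde P_1$ and $\widetilde P_2$ have the same law. No number of independent runs can distinguish the two sets of minimal indices from the spectra alone. By Theorem~\ref{thm:ind}, one run with eigenvectors suffices: $\rank Z=1$ for $P_1$ and $\rank Z=2$ for $P_2$.
\end{example}

\subsection{A nonlinear problem}
\begin{example}
Let $Q=1$ and
\[
P(\lambda)=\sin(\pi\lambda)\begin{bmatrix}e^\lambda&-1\\0&0\end{bmatrix}.
\]
The true eigenvalues are the integers, and $g_R=\overline v_1+\overline v_2e^\lambda$. Almost surely there are infinitely many right random eigenvalues, with density $\rho_R=1/\big(4\pi\cosh^2(\operatorname{Re}\lambda)\big)$. The classification fails whenever $\overline v_1+\overline v_2e^j=0$ for an integer $j$. No proper algebraic set contains all these lines. So for holomorphic $P$ the set $\Omega$ in Theorem~\ref{thm:main} cannot in general be taken generic.
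\end{example}

\section{Conclusions}\label{sec:concl}
The classification of the eigenvalues of a rank-completing perturbation holds for all singular holomorphic matrix functions, and the density of the random eigenvalues is explicit in $P$. For polynomials, this density alone controls their separation, through bounds that are sharp up to absolute constants. Their eigenvectors give the minimal indices, so one regular problem yields the complete eigenstructure.

The density and separation results are for complex $U$ and $V$, and we have not optimized the constants. All statements concern exact arithmetic and assume that the normal rank is known. In particular, we have not analyzed the effect of rounding errors on the rank decisions in Algorithm~1.

\appendix
\section{Repulsion of random eigenvalues}
We say that a holomorphic function has an \emph{$\eps$-pair in $B$} if it has zeros $\alpha\in B$ and $\alpha'$ with $|\alpha-\alpha'|\le\eps$, where $\alpha=\alpha'$ is allowed only for a multiple zero. The bounds below are trivial unless $\eps$ is small compared with the radius of the disc in which we work. We may therefore always assume that $\alpha'$ lies in that disc as well.

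We first vary one scalar, then a constant matrix of size at most three, and then $V$ for $k\le3$. The last step reduces every larger $k$ to $k=3$.

We use Landau's lemma \cite[\S3.9, Lemma~$\alpha$]{Tit}. Let $h$ be holomorphic with $|h/h(\lambda_0)|<e^L$ on $\DD(\lambda_0,r)$, where $L>1$, and let $\zeta_j$ be its zeros in $\DD(\lambda_0,r/2)$, with multiplicities. Then
\begin{equation}\label{eq:landau}
\Big|\frac{h'(\lambda)}{h(\lambda)}-\sum_j\frac1{\lambda-\zeta_j}\Big|\le\frac{CL}r\qquad\text{on }\DD(\lambda_0,r/4).
\end{equation}
By Jensen's formula, there are at most $2L$ such zeros.

\begin{lemma}\label{lem:scalar}
Let $f$ be holomorphic with $|f|\le1$ on $\DD(0,1)$. The set of $t\in\CC$ for which $f-t$ has an $\eps$-pair in $\DD(0,1/100)$ has area at most $C\eps^4$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. Let $a=|f'(\lambda_0)|$ be the maximum of $|f'|$ on $\DD(0,1/50)$. Cauchy's estimate gives $|f'|<3$ on $\DD(\lambda_0,1/2)$. So \eqref{eq:landau} applies to $h=f'$ with $r=1/2$ and $L=\log(9/a)>1$. Fix a small absolute constant $c$.

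Suppose that $\eps L\ge c$. Every relevant $t$ satisfies $|t-f(0)|\le a\le9e^{-c/\eps}\le C\eps^2$, which proves the claim in this case.

Now suppose that $\eps L<c$, and let $\alpha,\alpha'$ be an $\eps$-pair of $f-t$. We claim that $|\alpha-\zeta_j|\le5L\eps$ for some $j$. This is clear if $\alpha=\alpha'$. If $\alpha\ne\alpha'$ and the claim fails, then all $\zeta_j$ have distance at least $4L\eps$ from the segment $[\alpha,\alpha']$. On this segment, \eqref{eq:landau} gives
\[
|f''/f'|\le CL+\frac{2L}{4L\eps}\le\frac1\eps
\]
for small $c$. The argument of $f'$ then varies by at most $1$ along the segment, which contradicts $\int_\alpha^{\alpha'}f'(\lambda)\,d\lambda=0$.

For $c\le1/1000$, both $\alpha$ and this $\zeta_j$ lie in $\DD(0,3/200)$, where $|f''|\le200a$. Since $f'(\zeta_j)=0$,
\[
|t-f(\zeta_j)|=|f(\alpha)-f(\zeta_j)|\le CaL^2\eps^2 .
\]
Thus the relevant $t$ lie in at most $2L$ discs of this radius. Their total area is at most $CL^5e^{-2L}\eps^4\le C\eps^4$.
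\end{proof}

\begin{lemma}\label{lem:matrix}
Let $k\le3$, let $Y$ be a holomorphic $k\times k$ matrix function on $\DD(0,1)$ with $\|Y'\|_2\le1$, and let $G$ be a $k\times k$ Gaussian matrix. Then $\det(G+Y)$ has an $\eps$-pair in $\DD(0,1/2)$ with probability at most $C\eps^4$.
\end{lemma}

\begin{proof}
Let $s(A)$ be the minimum of $1$ and the second smallest singular value of $A$, and put $s\equiv1$ if $k=1$. The function $s$ is $1$-Lipschitz. Let $\widehat G=\sqrt2\,G$. The densities $p$ of $G$ and $\widehat p$ of $\widehat G$ satisfy
\begin{equation}\label{eq:compare}
p(G)\le C\,\widehat p(G_0)\qquad\text{whenever }\|G-G_0\|_F\le1 .
\end{equation}

\emph{Step 1.} For every fixed matrix $A_0$ and every $r>0$,
\begin{equation}\label{eq:small}
\PP\big(s(\widehat G+A_0)\le r\big)\le Cr^8 .
\end{equation}
This needs proof only for $k\ge2$ and $r<1$. If $s(A)\le r$, then $\|Av\|\le r\|v\|$ on a two-dimensional subspace. Normalize a basis of this subspace by its $2\times2$ submatrix of largest determinant in modulus. By Cramer's rule, the new basis has an identity submatrix and all its entries have modulus at most $1$. Hence two columns of $A$ lie within $\sqrt3\,r$ of the span of the other $k-2$ columns. Given those other columns, these two events are independent and each has probability at most $Cr^4$. This proves \eqref{eq:small}.

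\emph{Step 2.} Let $0<r\le1$ and $\delta=r/8$. Suppose that $|z|\le3/4$ and $s(G_0+Y(z))\ge r/2$. Let $\mathcal B(G_0,z)$ be the set of matrices $G$ with $\|G-G_0\|_F\le\delta$ for which $\det(G+Y)$ has an $\eps$-pair in $\DD(z,\delta/100)$. We claim that
\begin{equation}\label{eq:vol}
\operatorname{vol}\mathcal B(G_0,z)\le Cr^{2k^2}(\eps/r)^4 .
\end{equation}
Unitary transformations on both sides preserve volume, so we may assume that $A=G_0+Y(z)$ is diagonal with decreasing nonnegative entries. On $\DD(z,\delta)$ we have $\|G+Y(\lambda)-A\|_2\le r/4$. The leading $(k-1)\times(k-1)$ block of $G+Y(\lambda)$ therefore has an inverse of norm at most $4/r$. Its Schur complement has the form $A_{kk}+t+f(\lambda)$, where $t=(G-G_0)_{kk}$, the holomorphic function $f$ does not depend on $t$, and
\[
|f|\le\delta+(r/4)^2(4/r)\le r .
\]
This Schur complement and $\det(G+Y)$ have the same zeros in $\DD(z,\delta)$, with the same multiplicities. By Lemma~\ref{lem:scalar}, rescaled, the relevant $t$ fill an area of at most $Cr^2(\eps/r)^4$. Integration over the other $k^2-1$ entries gives \eqref{eq:vol}.

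\emph{Step 3.} For $r=1,\frac12,\frac14,\dots$, let $\mathcal E_r$ be the set of $G$ for which there is an $\eps$-pair $\alpha,\alpha'$ with $|\alpha|\le1/2$ and $r\le s(G+Y(\alpha))<2r$. For such a $G$, consider all $(G_0,z)$ with $\|G-G_0\|_F\le\delta$ and $|z-\alpha|\le\delta/100$. They form a set of volume at least $cr^{2k^2+2}$, and each of them satisfies
\[
r/2\le s(G_0+Y(z))\le3r\qquad\text{and}\qquad G\in\mathcal B(G_0,z).
\]
Fubini's theorem together with \eqref{eq:compare}, \eqref{eq:vol}, and \eqref{eq:small} now yields
\[
\PP(\mathcal E_r)\le Cr^{-2}(\eps/r)^4\int_{\DD(0,3/4)}\PP\big(s(\widehat G+Y(z))\le3r\big)\,dA(z)\le C\eps^4r^2 .
\]
The sum over $r$ is at most $C\eps^4$.

It remains to exclude that $s(G+Y(\alpha))=0$ for some $|\alpha|\le1/2$. In that case $s(G+Y(z))\le r$ on $\DD(\alpha,r)$ for every small $r$. By Fubini's theorem, \eqref{eq:compare}, and \eqref{eq:small}, this has probability at most $Cr^6$ for every small $r$, and hence probability zero.
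\end{proof}

\begin{lemma}\label{lem:local}
Let $k\le3$, let $S$ be an $n\times k$ frame near $\DD(0,1)$ with $\int_{\DD(0,1)}\rho_S^2\,dA\le1$, and let $V$ be Gaussian. Then $\det(V^*S)$ has an $\eps$-pair in $\DD(0,1/64)$ with probability at most $C\eps^4$.
\end{lemma}

\begin{proof}
Let $u=\frac12\log\det(S^*S)$, so that $\Delta u=2\pi\rho_S$. The Cauchy--Schwarz inequality gives $\int_{\DD(0,t)}\rho_S\,dA\le\sqrt\pi\,t$. By Green's formula, for $r\le1$,
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta-u(0)=\int_0^r\frac{dt}t\int_{\DD(0,t)}\rho_S\,dA\le2 .
\end{equation}
After a constant unitary transformation we may write $S=\left[\begin{smallmatrix}S_1\\S_2\end{smallmatrix}\right]$, where $S_1$ is $k\times k$ and $S_2(0)=0$. Then $\log|\det S_1|\le u$, with equality at $0$. By Jensen's formula and \eqref{eq:mean}, every zero of $\det S_1$ has modulus at least $e^{-2}>1/8$.

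Thus $W=S_2S_1^{-1}$ is holomorphic on $\DD(0,1/8)$. The function
\[
\tfrac12\log\det(I+W^*W)=u-\log|\det S_1|
\]
is nonnegative and subharmonic there, and its mean over the boundary is at most $2$ by \eqref{eq:mean}. The Poisson kernel at half the radius is at most $3$, so this function is at most $6$ on $\DD(0,1/16)$. Hence $\|W\|_F^2\le e^{12}$ on that disc.

Write $V^*=[\,G\ \ H\,]$. We have to consider the zeros of $\det(G+HW)$. Let $b$ be the maximum of $\|HW'\|_2$ on $\DD(0,1/32)$. By Cauchy's formula, $b$ is at most a constant times the mean of $\|HW\|_F$ over $|\lambda|=1/16$. Each $HW(\lambda)$ has centered, jointly Gaussian entries with $\EE\|HW(\lambda)\|_F^2\le3e^{12}$. Therefore $\EE b^6\le C$.

Fix $H$ and put $\delta=1/(64(1+b))$. Cover $\DD(0,1/64)$ by at most $C\delta^{-2}$ discs $\DD(z_j,\delta/2)$ with $|z_j|\le1/64$. Lemma~\ref{lem:matrix} applies to each $Y(\zeta)=HW(z_j+\delta\zeta)$. The conditional probability of an $\eps$-pair is thus at most $C\delta^{-2}(\eps/\delta)^4\le C(1+b)^6\eps^4$. It remains to take the expectation over $H$.
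\end{proof}

\begin{theorem}\label{thm:rep}
Let $S$ be an $n\times k$ frame on a domain containing $\DD(0,3)$, and let $V$ be Gaussian. For every $\eps>0$, the probability that $\det(V^*S)$ has an $\eps$-pair in $\DD(0,1)$ is at most
\[
C\eps^4\Big(1+\int_{\DD(0,3)}\rho_S^3\,dA\Big),
\]
where $C$ does not depend on $n$, $k$, or $S$.
\end{theorem}

\begin{proof}
\emph{The case $k\le3$.} Let $\psi=1+\rho_S^2$ on $\DD(0,3)$ and $\psi=0$ elsewhere. For $|z|\le2$, define $R(z)\in(0,1)$ by
\[
R(z)^2\int_{\DD(z,R(z))}\psi\,dA=1 .
\]
The function $R$ is $1$-Lipschitz, because $\DD(z,R(z))\subseteq\DD(w,R(z)+|z-w|)$. Also $R^{-4}\le\pi\,\mathcal M\psi$, where $\mathcal M$ is the Hardy--Littlewood maximal operator.

Let $\mathcal A_z$ be the event that there is an $\eps$-pair in $\DD(z,R(z)/64)$. The frame $S(z+R(z)\zeta)$ has density $R(z)^2\rho_S(z+R(z)\zeta)$, so it satisfies the hypothesis of Lemma~\ref{lem:local}. Hence $\PP(\mathcal A_z)\le C(\eps/R(z))^4$.

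Suppose that $\alpha,\alpha'$ is an $\eps$-pair with $|\alpha|\le1$. For all $z\in\DD(\alpha,R(\alpha)/128)$ we have $R(\alpha)/2\le R(z)\le2R(\alpha)$, and $\mathcal A_z$ occurs. Consequently $\int_{\DD(0,2)}\mathbf 1_{\mathcal A_z}R(z)^{-2}\,dA(z)\ge c$. By Markov's inequality and the maximal theorem in $L^{3/2}$, the probability in question is at most
\[
C\eps^4\int_{\DD(0,2)}R^{-6}\,dA\le C\eps^4\int(\mathcal M\psi)^{3/2}\,dA\le C\eps^4\int\psi^{3/2}\,dA .
\]
This is the required bound.

\emph{The case $k>3$.} Split $V=[\,V_1\ \ V_2\,]$, where $V_2$ has three columns. Almost surely, $V_1^*S(\lambda)$ has full row rank for all $\lambda$. Indeed, consider the triples $(\lambda,[w],V_1^*)$ with $w^TV_1^*S(\lambda)=0$, where $[w]$ ranges over the projective space of $\CC^{k-3}$. They form a complex manifold of dimension
\[
1+(k-4)+n(k-3)-k<n(k-3),
\]
so their image in the space of matrices $V_1^*$ has measure zero.

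By Theorem~\ref{thm:smith}, we can then write $V_1^*S=[\,I\ \ 0\,]F$ with $F$ holomorphic and invertible. Let $X$ consist of the last three columns of $F^{-1}$. Then $SX$ is an $n\times3$ frame that depends only on $V_1$, and
\[
\det(V^*S)=\det F\cdot\det(V_2^*SX).
\]
We apply the case $k=3$ conditionally on $V_1$. It remains to prove that
\begin{equation}\label{eq:third}
\EE\,\rho_{SX}(z)^3\le360\,\rho_S(z)^3\qquad\text{for every }z .
\end{equation}

Densities depend only on the ranges of the frames and are invariant under constant unitary transformations. Near $z$ we may therefore assume that $S=\left[\begin{smallmatrix}I\\W\end{smallmatrix}\right]$ with $W(z)=0$, and that $X_0=X(z)$ has orthonormal columns. Put $J=W'(z)$ and $V_1^*=[\,G\ \ H\,]$, where $G$ is $(k-3)\times k$. From $(G+HW)X=0$ we see that $X_0$ spans $\ker G$ and that $GX'(z)=-HJX_0$. Hence $(I-X_0X_0^*)X'(z)=-G^\dagger HJX_0$, and \eqref{eq:rho} gives
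\[
\pi\rho_S(z)=\|J\|_F^2,\qquad \pi\rho_{SX}(z)=\|JX_0\|_F^2+\|G^\dagger HJX_0\|_F^2 .
\]
Given $G$, the last term is a nonnegative combination of standard exponential variables with total weight $\|G^\dagger\|_F^2\|JX_0\|_F^2$. These variables have third moment $6$, so Minkowski's inequality gives
\[
\EE\big(\pi\rho_{SX}(z)\big)^3\le6\ \EE\big(1+\|G^\dagger\|_F^2\big)^3\cdot\EE\|JX_0\|_F^6 .
\]
Here we have used that $\ker G$ is uniformly distributed and independent of $GG^*$.

Each of the $k-3$ diagonal entries of $(GG^*)^{-1}$ is the reciprocal of the squared distance from one row of $G$ to the span of the others. It is thus distributed as $1/\gamma_4$, and $\EE\gamma_4^{-3}=1/6$. Therefore $\EE(1+\|G^\dagger\|_F^2)^3\le k^3$.

Finally, by the singular value decomposition of $J$, the variable $\|JX_0\|_F^2$ is a nonnegative combination of $\mathrm{Beta}(3,k-3)$ variables with total weight $\|J\|_F^2$. Their third moment is $60/(k(k+1)(k+2))$. Hence $\EE\|JX_0\|_F^6\le60\,\|J\|_F^6/k^3$. The powers of $k$ cancel, and \eqref{eq:third} follows.
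\end{proof}

\end{document}
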